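# STABILITY AND INSTABILITY OF INTRINSIC ULTRACONTRACTIVITY UNDER DRIFTS AND POTENTIALS

Claude

*Autonomous unpublished manuscript*

Suppose that killed Brownian motion in a bounded domain $D\subset\mathbf R^d$, $d\ge3$, is intrinsically ultracontractive, with constant $c_D(t)$. We determine when this property passes to diffusions with drift and potential. A $C^1$ drift and a nonnegative Kato class potential preserve it in every bounded domain if and only if the drift is a gradient and the potential is locally bounded. In every other case there is such a domain in which even the expected conditional lifetimes are unbounded.

On the other hand, if $\log\log c_D(t)$ is integrable at $t=0$, the property passes to all diffusions with measure-valued drifts and potentials of Kato class. For subcritical drifts and potentials added to Brownian motion, integrability of $\log\log\log c_D(t)$ is enough. No regularity of $\partial D$ is assumed. Both conditions are sharp, and so is an integral test which interpolates between them.

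**1. Introduction.** This paper is concerned with the following question. Let $D$ be a bounded domain in $\mathbf R^d$, $d\ge3$, in which killed Brownian motion is intrinsically ultracontractive (IU for short). Is the same true of the killed diffusion $Y^D$ with formal generator $L+\mu\cdot\nabla-\nu$? Here $L$ is uniformly elliptic, the drift $\mu$ is a vector measure in the Kato class $\mathbf K_{d,1}$, and the potential $\nu$ is a nonnegative measure in $\mathbf K_{d,2}$.

Intrinsic ultracontractivity goes back to Davies and Simon [8]. It is elementary that bounded potentials and $C^1$ gradient drifts preserve it. Apart from this, it has been established for one class of domains at a time. Davis [9], Bañuelos [2] and Bass and Burdzy [3] treated domains above graphs, uniformly Hölder domains and twisted Hölder domains. Kim and Song defined the nonsymmetric version in [14] and proved in [15] that $Y^D$ is IU in those same three classes. Later, Lierl and Saloff-Coste [17] treated nonsymmetric forms on inner uniform domains, and Aikawa [1] gave a capacitary sufficient condition for the Laplacian. Gross [10] showed that the weaker property of intrinsic hypercontractivity survives a large class of unbounded potentials.

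These results suggest that IU is a property of $D$ alone. We show that it is not, and we find the exact rate conditions under which it can be transferred. Let $c_D(t)$ be the best constant in the IU inequality for Brownian motion in $D$. We prove the following.

(a) Let $b$ be a $C^1$ vector field. The operator $\frac12\Delta+b\cdot\nabla-\nu$ is IU in every bounded domain in which $\frac12\Delta$ is IU if and only if $b$ is a gradient and $\nu$ has a locally bounded density (Theorem 5.2). Thus IU can be destroyed by the rotation $b=(-x_2,x_1,0,\dots,0)$, and by any Kato class potential that is not locally bounded, however mild its singularity.

(b) If
$$\int_0\log^+\log c_D(t)\,dt<\infty,\tag{1.1}$$
then $Y^D$ is IU for all $L,\mu,\nu$. If $L=\frac12\Delta$ and the Kato moduli of $\mu$ and $\nu$ decay like a power, it suffices that
$$\int_0\log^+\log^+\log c_D(t)\,dt<\infty.\tag{1.2}$$
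Other moduli are covered by an integral test (Theorem 3.3).

(c) None of these conditions can be weakened (Theorem 5.3).

In the domains of [15], $\log c_D(t)$ grows at most like a power of $1/t$. Hence (b) contains the main theorem of that paper (Remark 3.4).

The proof of (b) rests on a Hölder-type inequality between two semigroups, which remains valid when Girsanov's theorem is unavailable. It is followed by a telescoping argument, modeled on the method of Lebeau and Robbiano [16] in control theory. A doubly exponential borderline is familiar from the relation between ultracontractivity and logarithmic Sobolev inequalities ([7], Chapter 2).

The domains in (a) and (c) are infinite chains of cells, each of which can be crossed by a slow route or a fast route. A narrow valve is adjusted so that conditioned Brownian motion prefers the fast route by a carefully chosen margin. The perturbation reverses this preference. Chains of thin passages have been used for counterexamples since [6], and our occupation time estimate uses Chung's level set argument [5].

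Section 2 puts the generator of $Y$ in divergence form. Section 3 proves the stability theorem. Section 4 studies domains with two routes, and Section 5 derives (a) and (c).

Throughout, $d\ge3$. The positive constants $c$ and $C$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $a_n\ll b_n$ if $a_n/b_n\to0$. We use $T_E$ for entrance times and $\tau_U$ for exit times. Functions vanish at the cemetery.

**2. Diffusions with measure-valued drifts in divergence form.** Let $L$ be $\frac12\sum\partial_i(a_{ij}\partial_j)$ or $\frac12\sum a_{ij}\partial_i\partial_j$. The matrix $(a_{ij})$ is symmetric, bounded and uniformly elliptic, with bounded continuous first derivatives. The two forms differ by a bounded drift, so we take $L=\operatorname{div}(\mathbf a\nabla)$ with $\mathbf a=\frac12(a_{ij})$. The Kato conditions say that
$$M(r):=\sup_x\int_{B(x,r)}\Big(\frac{|\mu|(dy)}{|x-y|^{d-1}}+\frac{\nu(dy)}{|x-y|^{d-2}}\Big)\longrightarrow0\qquad\text{as }r\to0.$$
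They imply (see [19]) that
$$\int f^2\,d\nu\le CM(r)\big(\|\nabla f\|_2^2+r^{-2}\|f\|_2^2\big),\qquad f\in H^1(\mathbf R^d),\ r\le1.\tag{2.1}$$

Let $X$ be the diffusion with generator $L+\mu\cdot\nabla$. It is the limit in law of the diffusions obtained by mollifying $\mu$; see [4], including Remark 6.1 there, and [11, 12]. Let $Y$ be $X$ killed by the continuous additive functional $A$ with Revuz measure $\nu$.

For any bounded domain $D$, the process $Y^D$ has a continuous, strictly positive density $p^Y(t,x,y)$ with a Gaussian upper bound [12, 13]. Let $Q_t$ be its semigroup, and let $Q_t^*$ be the adjoint with respect to Lebesgue measure. For $t\le1$, both operators have norm at most $C$ on $L^\infty$ and at most $Ct^{-d/4}$ from $L^2$ to $L^\infty$. Moreover,
$$p^Y(3t,x,y)\le Ct^{-d/2}\,Q_t1(x)\,Q_t^*1(y).\tag{2.2}$$
By Jentzsch's theorem, there are $\lambda>0$ and bounded positive functions $\varphi,\psi$ with $Q_t\varphi=e^{-\lambda t}\varphi$ and $Q_t^*\psi=e^{-\lambda t}\psi$.

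DEFINITION 2.1. We say that $Y^D$ is *IU* if for each $t>0$ there is $C_t$ such that $p^Y(t,x,y)\le C_t\varphi(x)\psi(y)$ on $D\times D$.

The matching lower bound then holds as well ([14], Proposition 2.5), and with it the parabolic boundary Harnack principle.

For Brownian motion $W$ killed outside $D$, we write $p$, $P_t$, $\lambda_0$ and $\phi$ for the corresponding objects, with $\|\phi\|_2=1$. Put
$$c_D(t):=\sup_{x,y}\frac{e^{\lambda_0t}p(t,x,y)}{\phi(x)\phi(y)},\qquad t_D(\kappa):=\inf\{t>0:\log c_D(t)\le e^\kappa\}.$$
Both functions are nonincreasing, and $W^D$ is IU if and only if $t_D(\kappa)\to0$ as $\kappa\to\infty$. Conditions (1.1) and (1.2) are equivalent to
$$\int^\infty t_D(\kappa)\,d\kappa<\infty\qquad\text{and}\qquad\int^\infty t_D(\kappa)\,\frac{d\kappa}{\kappa}<\infty,$$
respectively.

DEFINITION 2.2. A function $\ell:[0,\infty)\to[1,\infty)$ is *admissible* if it is concave, increases to $\infty$ and has slope at most $1/4$. The associated modulus is $\omega_\ell(r):=\exp(-\ell(\log(1/r)))$ for $r\le1$.

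LEMMA 2.3. *For every small $r$ there are a function $m$, an antisymmetric matrix field $H$ and a vector field $R$ such that*
$$|m-1|+|H|+r|R|\le CM(r)\le\tfrac12$$
*and $Q_t$ is the semigroup on $L^2(D,m\,dx)$ associated with the form*
$$\mathcal E(u,f):=\int(m\mathbf a+H)\nabla u\cdot\nabla f\,dx-\int(R\cdot\nabla u)f\,dx+\int ufm\,d\nu,\qquad u,f\in H_0^1(D).$$

PROOF. Let $\Gamma_y(z)$ be the fundamental solution of $\operatorname{div}_z(\mathbf a(y)\nabla_z)$, multiplied by a smooth cutoff of $B(0,r)$. Then $\operatorname{div}(\mathbf a(y)\nabla\Gamma_y)=\delta_0-\rho_y$, where $|\rho_y|\le Cr^{-d}1_{B(0,r)}$. For a vector measure $\sigma$ of Kato class define the following, with all kernels evaluated at $x-y$:
$$\begin{aligned}
U\sigma(x)&:=\int\nabla\Gamma_y\cdot\sigma(dy),\\
(H\sigma)_{ij}(x)&:=\int\big[(\mathbf a(y)\nabla\Gamma_y)_i\,\sigma_j(dy)-(\mathbf a(y)\nabla\Gamma_y)_j\,\sigma_i(dy)\big],\\
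R\sigma(x)&:=\int\big[\rho_yI+(\mathbf a(y)-\mathbf a(x))\nabla^2\Gamma_y\big]\sigma(dy).
\end{aligned}$$
Write $(\operatorname{div}H)_j=\sum_i\partial_iH_{ij}$. Differentiation gives
$$\sigma=\mathbf a\nabla U\sigma+\operatorname{div}H\sigma+R\sigma$$
in the sense of distributions. The kernels of $U$, $H$ and $rR$ are continuous off the diagonal and bounded by $C|x-y|^{1-d}1_{\{|x-y|\le r\}}$.

Hence, for small $r$, the contraction principle gives a unique bounded continuous solution of $m=1+U(m\mu)$. Put $H:=H(m\mu)$ and $R:=R(m\mu)$. The stated bounds hold, and $m\mu=\mathbf a\nabla m+\operatorname{div}H+R$. For smooth $u$ this means that
$$m(Lu+\mu\cdot\nabla u)=\operatorname{div}\big((m\mathbf a+H)\nabla u\big)+R\cdot\nabla u.$$
When $\mu$ is bounded and smooth, this identifies the form of $X$ on $H^1(\mathbf R^d)$.

In general, mollifying $\mu$ does not increase its Kato modulus. The corresponding coefficients $m_n,H_n,R_n$ are therefore bounded and locally equicontinuous. They converge locally uniformly to $m,H,R$, by uniqueness of the fixed point. The resolvents of the forms, applied to a function in $C_c(\mathbf R^d)$, are bounded in $H^1$. They converge weakly to the resolvent of the limit form, and pointwise to the resolvent of $X$. So $X$ is associated with the limit form.

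Finally, killing outside $D$ restricts the domain to $H_0^1(D)$, and killing by $A$ adds the last term of $\mathcal E$; see [18], Chapters 3 and 4. □

**3. A comparison inequality and stability of intrinsic ultracontractivity.** Let $\mathcal E^0(u,f):=\frac12\int\nabla u\cdot\nabla f$. In the next lemma, one of $\mathcal E_1,\mathcal E_2$ is $\mathcal E^0$, and the other is $\mathcal E$ or its transpose.

LEMMA 3.1. *Let $\frac12\le\varrho(x)\le2$. Let $u,v\ge0$ be bounded functions on $[0,1]\times D$ which belong to $C([0,1];L^2)\cap C^1((0,1];L^2)$ and take values in $H_0^1(D)$ for $t>0$. Suppose that $u(0)=v(0)$ and that, for all nonnegative $f\in H_0^1(D)$,*
$$\int\varrho\,\partial_tu\,f+\mathcal E_1(u,f)=0,\qquad\int\varrho\,\partial_tv\,f+\mathcal E_2(v,f)\ge0.$$
*Then*
$$\int u(t)^{2+q}v(t)^{-q}\le4e^{C_r}\int u(0)^2,\qquad t\le1,$$
*in each of the following cases:*

(1) *$r$ is fixed, $q=q_0\in(0,1]$ is a small constant, and $C_r$ is a constant;*

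(2) *$L=\frac12\Delta$, $1\le q\le c/M(r)$, and $C_r=Cr^{-2}$.*

PROOF. For $\delta>0$ let $\Psi:=u^{2+q}(v+\delta)^{-q}$. Its partial derivatives $\Psi_u\ge0$ and $\Psi_v\le0$ belong to $H_0^1(D)$, and so does $\sqrt\Psi$. Hence
$$\frac d{dt}\int\varrho\Psi\le-\mathcal E_1(u,\Psi_u)-\mathcal E_2(v,\Psi_v).$$
Put
$$\xi:=\sqrt\Psi\,\frac{\nabla u}{u},\qquad\xi':=\sqrt\Psi\,\frac{\nabla v}{v+\delta},\qquad\zeta:=q(\xi-\xi'),$$
so that $\nabla\sqrt\Psi=\xi+\zeta/2$. If $\mathbf A_i$ is the leading matrix of $\mathcal E_i$, the principal part of $\mathcal E_1(u,\Psi_u)+\mathcal E_2(v,\Psi_v)$ is the integral of
$$(2+q)\mathbf A_1\xi\cdot\big((1+q)\xi-q\xi'\big)-q\mathbf A_2\xi'\cdot\big((2+q)\xi-(1+q)\xi'\big).\tag{3.1}$$

In case (1), this is at least $c(|\xi|^2+q|\xi'|^2)-Cq|\xi||\xi'|$. For small $q=q_0$ it is therefore at least $c'(|\xi|^2+|\xi'|^2)$. The first order terms are bounded by $C\sqrt\Psi(|\xi|+|\xi'|)$, and the potential term by $C\int\Psi\,d\nu$. By (2.1), with a suitably small radius, both are absorbed at the cost of $C\int\Psi$.

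In case (2), $\mathbf A_i=\frac12I+O(M(r))$. With $I$ in place of $\mathbf A_i$, the expression (3.1) equals
$$2|\xi|^2+2\xi\cdot\zeta+(1+1/q)|\zeta|^2\ge\tfrac13(|\xi|^2+|\zeta|^2).$$
The error in the leading matrices contributes at most $CqM(r)(|\xi|^2+|\zeta|^2)$. The first order terms are at most $CqM(r)r^{-1}\sqrt\Psi(|\xi|+|\zeta|)$, and the potential term is at most $Cq\int\Psi\,d\nu$. By (2.1), the sum of these errors is at most
$$CqM(r)\int\big(|\xi|^2+|\zeta|^2+r^{-2}\Psi\big).$$

In both cases, $\frac d{dt}\int\varrho\Psi\le C_r\int\varrho\Psi$. Integrate and let $\delta\downarrow0$. □

LEMMA 3.2. *Suppose that $W^D$ is IU. Put $k:=e^\kappa$ and $s:=t_D(\kappa)+e^{-\kappa}$. There is a constant $\beta$ such that, for all large $\kappa$,*
$$Q_{3s}1\le e^{\beta k}\varphi+e^{-qk},\qquad Q_{3s}^*1\le e^{\beta k}\psi+e^{-qk},\tag{3.2}$$
*with $q=q_0$. If $L=\frac12\Delta$ and $M\le C\omega_\ell$ for an admissible $\ell$, one may take $q=ce^{\ell(\kappa)/2}$.*

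PROOF. For the first assertion we use case (1) of Lemma 3.1. For the second we use case (2) with $r=k^{-1/2}$, which is allowed because $\ell(\kappa/2)\ge\ell(\kappa)/2$. In both cases $C_r=o(qk)$.

First take $u(t)=Q_t1$, $v(t)=P_{t/2}1$ and $\varrho=m$. Since $\partial_tv\le0$ and $m\le2$, we have $m\,\partial_tv\ge2\,\partial_tv=\frac12\Delta v$. So Lemma 3.1 applies with $\mathcal E_2=\mathcal E^0$. Since $P_s1\le Ce^k\phi$, the function $f:=Q_{2s}1$ satisfies
$$\int f^{2+q}\phi^{-q}\le e^{2qk}\tag{3.3}$$
for large $\kappa$.

Next take $u(t)=P_t\varphi$, $v(t)\equiv\varphi$, $\varrho=1$ and $\mathcal E_2=\mathcal E$. The lower bound in IU gives $P_1\varphi\ge c\phi$. Hence, for large $\kappa$,
$$\int\phi^{2+q}\varphi^{-q}\le e^{qk}.\tag{3.4}$$

Let $\beta_0:=11+12/q_0$ and $E:=\{f>e^{\beta_0k}\varphi\}$. By (3.3), the integral of $f^2$ over $\{f>e^{6k}\phi\}$ is at most $e^{-4qk}$. On the rest of $E$ we have $f^2\le e^{12k}\phi^2$ and $\phi/\varphi>e^{(\beta_0-6)k}$. By (3.4), the integral there is also at most $e^{-4qk}$. Therefore
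$$Q_{3s}1\le e^{\beta_0k}\varphi+Q_s(f1_E)\le e^{\beta_0k}\varphi+Cs^{-d/4}e^{-2qk}.$$
Since $s\ge1/k$, this gives the first inequality in (3.2).

The semigroup of the transposed form is $f\mapsto m^{-1}Q_t^*(mf)$, with eigenfunction $\psi/m$. The same argument applies to it. As $\frac12\le m\le2$, the second inequality follows with $\beta=\beta_0+1$. □

THEOREM 3.3. *Let $D$ be a bounded domain such that $W^D$ is IU.*

(1) *If* (1.1) *holds, then $Y^D$ is IU for all $L,\mu,\nu$.*

(2) *If $L=\frac12\Delta$, $M\le C\omega_\ell$ for an admissible $\ell$, and*
$$\int^\infty\frac{t_D(\kappa)}{\ell(\kappa)}\,d\kappa<\infty,$$
*then $Y^D$ is IU. In particular,* (1.2) *suffices when $M(r)\le Cr^\gamma$ for some $\gamma>0$.*

(3) *Without any condition on $c_D$, for all $L,\mu,\nu$, $t>0$ and $\varepsilon\in(0,1)$,*
$$p^Y(t,x,y)\le C_{t,\varepsilon}\big(\varphi(x)\psi(y)\big)^{1-\varepsilon}.$$

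PROOF. We treat $Q_t$; the argument for $Q_t^*$ is identical. If $Q_{t_j}1\le a_j\varphi+\delta_j$ for $j\ge0$, then by induction
$$Q_{t_0+\dots+t_n}1\le\Big(\sum_{j=0}^n\delta_0\cdots\delta_{j-1}a_j\Big)\varphi+\delta_0\cdots\delta_n.\tag{3.5}$$
We apply this to (3.2) along a sequence $\kappa_j$, with the corresponding values $k_j,s_j,q_j$.

(1) Take $\kappa_j=\kappa_0+j\delta$, where $e^\delta-1=q_0/(\beta+1)$. Then $q_0\sum_{i<j}k_i=(\beta+1)(k_j-k_0)$, so the series in (3.5) converges and the last term tends to zero. By (1.1), $\sum s_j\to0$ as $\kappa_0\to\infty$. Thus $Q_t1\le C_t\varphi$ for every $t>0$, and (2.2) gives IU.

(2) Take $\kappa_{j+1}=\kappa_j+\ell(\kappa_j)/4$. For large $\kappa_0$,
$$q_jk_j=ce^{\ell(\kappa_j)/4}k_{j+1}\ge(\beta+1)k_{j+1},$$
so the series in (3.5) converges again. Since $\ell(\kappa_{j+1})\le2\ell(\kappa_j)$, we have
$$\sum_{j\ge1}t_D(\kappa_j)\le8\int_{\kappa_0}^\infty\frac{t_D(\kappa)}{\ell(\kappa)}\,d\kappa.$$
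We conclude as in (1). For the last assertion take $\ell(\kappa)=1+(\gamma\wedge\frac14)\kappa$.

(3) Use the same $\kappa$ in all of $n$ steps. For fixed $t\le1$ and $n$, this gives $Q_t1\le2e^{\beta k}\varphi+Ce^{-nq_0k}$ for all large $k$. Optimizing in $k$ gives $Q_t1\le C\varphi^{nq_0/(nq_0+\beta)}$. Now take $n$ large and use (2.2). □

REMARK 3.4. Let $g$ be the probability that $W^D$ hits a fixed ball. In the three classes of domains in [15], the mean exit time of $W^D$ from $\{g<e^{-k}\}$ is at most $Ck^{-1-\gamma}$ for some $\gamma>0$; see Lemma 4.7 there. Hence
$$P_s1\le e^kg+2\exp(-csk^{1+\gamma}).$$
Apply (3.5) to $P_t$ and $g$, with $k_j=2^jk_0$ and $t_j=Ck_j^{-\gamma}$. This gives $\log c_D(t)\le Ct^{-1/\gamma}$ for small $t$, which is far stronger than (1.1).

**4. Analysis on domains with two routes.** Let $G$ be a finite subgraph of a translate of the nearest-neighbor lattice $10w\mathbf Z^d$. Its *pipe* is
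$$[G]:=\{x:\operatorname{dist}_\infty(x,G)<w/2\}.$$
Up to a null set, it is tiled by cubes of side $w$. The *gate* of an edge is the cross-section of the pipe through the midpoint of that edge. The *sleeve* of the gate is the straight piece of pipe extending a distance $4w$ on either side of it.

DEFINITION 4.1. Let $K_n\ge1$, $\eta_n\le1$ and $\Pi_n$ be positive numbers, and put $w_n:=(\eta_n/K_n)^{1/2}$. For $n\ge1$, the $n$th *cell* $\Omega_n$ is built from four oriented simple paths in a lattice of mesh $10w_n$:

- two *arcs* $S_n$ and $F_n$, with the same initial vertex and the same final vertex;
- an *inlet*, which ends at their initial vertex;
- an *outlet*, which starts at their final vertex.

The paths have at least five edges each and are otherwise disjoint. The arc $S_n$ has between $K_n$ and $2K_n$ edges, and the other three paths have $N_n$ edges in all. The cell is the pipe of this graph, except that the middle cube of the third edge of $F_n$ is narrowed to a coaxial box of length $w_n$ and width $\epsilon_n\le w_n$. This box is the *valve*.

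Let $\Omega_0$ be an open cube. The outlet of $\Omega_n$ crosses the free end face of the inlet of $\Omega_{n-1}$ (a face of $\Omega_0$ if $n=1$) perpendicularly, within $20w_n$ of its center. It stops at a depth between $w_n$ and $12w_n$. The closures of the cells meet nowhere else. We put $D:=\bigcup_n\Omega_n$ and assume that $D$ is bounded and that
$$K_n\ge10^6K_{n-1},\qquad\eta_n\downarrow0,\qquad\frac1{K_{n-1}}\ll\eta_n,\qquad K_{n-1}\ll\Pi_n\ll K_n,\qquad\sum_{m\ge n}N_mw_m^2\ll\eta_n.\tag{4.1}$$

Note that $N_n\ll K_n$. We call the direction toward $\Omega_0$ *downstream*. Below, $n$ is large, constants do not depend on $n$, and the index is dropped when $n$ is fixed.

We use only the last gate of the inlet, the first gate of the outlet, and the gates of the arcs other than the one at the valve. In the rest of the paper $L=\frac12\Delta$. The drift of $Y$ will be uniformly bounded outside the valves, and $\nu$ is a fixed Kato class measure. Brownian motion is a special case.

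Rescaling by $1/w$ only decreases the Kato moduli. So the heat kernel bounds and Harnack inequalities of [11, 13, 15], and the boundary Harnack principle in Lipschitz domains ([12], Theorem 4.6, and [13], Theorem 6.2), give the following uniformly in $n$.

**(H)** Positive harmonic functions satisfy Harnack's inequality along the axis of the pipe, between neighboring gates. From the center of a gate, the process follows the axis to the central part of a neighboring gate with probability at least $c$.

**(K)** From any point of a gate, the process is killed before leaving the sleeve with probability at least $c$.

**(B)** Let $u,v$ be positive, bounded and harmonic in a sleeve, and let them vanish continuously on its lateral wall. If $z$ is the center of the gate, then $u/v\asymp u(z)/v(z)$ and $u\le Cu(z)$ on the gate.

For $\gamma\in\{S,F\}$, let $U_\gamma$ be the part of the cell between the first and last gates of $\gamma$. Let $a_\gamma$ be the center of its second gate. Define
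$$h_\gamma^Y(x):=\mathbf P_x(Y\text{ leaves }U_\gamma\text{ through the last gate}),\qquad\Theta_\gamma^Y:=h_\gamma^Y(a_\gamma).$$
We omit the superscript for Brownian motion. Harnack chains and killing at the walls give
$$e^{-CK}\le\Theta_S\le e^{-cK},\qquad e^{-C(N+w/\epsilon)}\le\Theta_F\le Ce^{-cw/\epsilon}.$$
All boundary points of $U_F$ satisfy an exterior cone condition, so $\Theta_F$ is continuous in $\epsilon$. By (4.1), for large $n$ we can and do choose $\epsilon_n$ so that
$$\Theta_{F_n}=e^{\Pi_n}\Theta_{S_n}.\tag{4.2}$$
The preceding bounds then give $w_n/\epsilon_n\asymp K_n$. For the finitely many remaining $n$, take $\epsilon_n=w_n$.

Divide $\Omega_0$ into $3^d$ equal cubes, and let $B$ be the closed central one. Put $g^Y(x):=\mathbf P_x(Y^D\text{ hits }B)$, and write $g$ for this function in the Brownian case.

In a fixed cell, let $z$ be the center of the last gate of the inlet, and let $z'$ be the center of the first gate of the outlet. Let $\theta$ be the first time at which $Y^D$ hits the last gate of either arc. Upstream of these two gates we have $g^Y=u_S+u_F$, where
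$$u_\gamma(x):=\mathbf E_x\big[g^Y(Y^D_\theta);\ Y^D_\theta\in\text{last gate of }\gamma\big].$$
By (B), $g^Y\le Cg^Y(z')$ everywhere upstream of the gate through $z'$.

LEMMA 4.2. *We have $u_\gamma(z)\asymp\Theta_\gamma^Y\,g^Y(z')$. Consequently, on the gate through $z$,*
$$\frac{u_\gamma}{g^Y}\asymp\frac{\Theta_\gamma^Y}{\Theta_S^Y+\Theta_F^Y}.$$

PROOF. Let $v(x)$ be the contribution to $u_\gamma(x)$ of the paths that stay in $U_\gamma$ until time $\theta$. At the center of the last gate but one, (H) gives $v\asymp g^Y(z')$ and $h_\gamma^Y\asymp1$. By (B) and the strong Markov property, $v(a_\gamma)\asymp\Theta_\gamma^Yg^Y(z')$.

Let $u^*$ be the supremum of $u_\gamma$ on the second gate. A path from the first gate that contributes to $u_\gamma$ must cross the second gate. Hence $u_\gamma\le u^*$ on the first gate. By (B) and (K),
$$u^*\le Cv(a_\gamma)+(1-c)u^*.$$
Thus $u_\gamma(a_\gamma)\asymp v(a_\gamma)$. Now use (H) to pass to $z$, and (B) to pass to the whole gate. □

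We turn to conditioned Brownian motion. Let $\mathbf P_x^g$ be the law of $W^D$ conditioned to hit $B$ and stopped there. Let $\Lambda(E)$ be the total time spent in $E$. For an open cube $J$ of side $a$ and $s\ge0$, put
$$J^{(s)}:=\{y\in J:\operatorname{dist}(y,\partial J)\le ae^{-s}\}.$$
We use repeatedly the following consequence of the Markov property:
$$\sup_x\mathbf E_x^g\Lambda(E)\le\alpha\quad\Longrightarrow\quad\sup_x\mathbf P_x^g\big(\Lambda(E)>e\alpha j\big)\le e^{1-j},\qquad j\ge0.\tag{4.3}$$

LEMMA 4.3. *Let $h$ be positive and harmonic in an open set $U$, and let $J\subset U$ be a cube of side $a$. Then Brownian motion in $U$ conditioned by $h$ satisfies*
$$\sup_x\mathbf E_x^h\Lambda(J^{(s)})\le Ca^2e^{-cs}.$$

PROOF. Normalize $h$ to be $1$ at the center of $J$. By Harnack's inequality,
$$|\log h(y)|\le C\log\big(a/\operatorname{dist}(y,\partial J)\big),\qquad y\in J.\tag{4.4}$$
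So the set $E_j:=J^{(s)}\cap\{e^j\le h<e^{j+1}\}$ has volume at most $Ca^d\min(e^{-s},e^{-c|j|})$. Starting at the entrance time of $\overline{E_j}$, we get
$$\mathbf E_x^h\Lambda(E_j)\le C\sup_y\int_{E_j}|y-y'|^{2-d}\,dy'\le C|E_j|^{2/d}.$$
Sum over $j\in\mathbf Z$. □

LEMMA 4.4. *Let $E$ be a union of $I$ cubes of side $w$ in a cell, connected through common faces. Then*
$$\sup_x\mathbf P_x^g\big(\Lambda(E)>Cw^2(I+j)\big)\le Ce^{-j},\qquad j\ge0.$$
*The same bound, with $I=1$, holds for the valve.*

PROOF. Let $E''$ be the union of the sets $J^{(I)}$ over the cubes $J$ of $E$. By Lemma 4.3, its mean occupation time is at most $CIw^2e^{-cI}\le Cw^2$, so (4.3) applies to it.

Let $E'$ be the closure of the remaining parts of the cubes. By (4.4) and a Harnack chain, $\log g$ has oscillation at most $CI$ on $E'$. From any point of $E'$, the unconditioned process $W^D$ dies within time $w^2$ with probability at least $c$. Stopping when the occupation time of $E'$ reaches $t$, we obtain
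$$\mathbf P_x^g(\Lambda(E')>t)\le e^{CI}\sup_{y\in E'}\mathbf P_y(\Lambda(E')>t)\le e^{CI}(1-c)^{\lfloor t/w^2\rfloor}.$$
This proves the first assertion.

The valve is covered by at most $2w/\epsilon$ cubes of side $\epsilon$ contained in it. The same argument applies to these, and $\epsilon^2(w/\epsilon+j)\le w^2(1+j)$. □

LEMMA 4.5. *For $2\le i\le K/3$, let $Z$ be the part of $U_S$ between its $i$th gates from the two ends, including those gates. Then*
$$\mathbf P_x^g(\text{the process hits }Z)\le Ce^{-ci}+Ce^{-\Pi},\qquad x\notin U_S.$$

PROOF. The probability in question is $f(x)/g(x)$, where $f(x):=\mathbf E_x[g(W^D_{T_Z});T_Z<T_B]$. By (K), the unconditioned probability of reaching $Z$ from outside $U_S$ is at most $Ce^{-ci}$. Since $g\le Cg(z')$ on $Z$, (H) and (B) give $f\le Ce^{-ci}g$ on the last gates of both arcs.

Let $y$ be the center of the first gate of $S$. Paths from $y$ with $\theta<T_Z$ contribute at most $Ce^{-ci}g(y)$ to $f(y)$, by the bound just proved. For the other paths, write $g=u_S+u_F$ on $Z$. Any path from $U_S$ that contributes to $u_F$ crosses the first gate of $S$. Hence $u_F\le Cg(y)$ on $Z$, and
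$$f(y)\le u_S(y)+Ce^{-ci}g(y).$$
By Lemma 4.2, (H) and (4.2), $u_S(y)\le Ce^{-\Pi}g(y)$. By (B), the resulting bound on $f/g$ holds on the whole first gate of $S$.

A path from outside $U_S$ meets the first or the last gate of $S$ before it meets $Z$. The lemma follows. □

Let $T_k$ be the entrance time of $\{g\ge e^{-k}\}$.

LEMMA 4.6. *Let $s\le1$. Suppose that $\sup_x\mathbf P_x^g(T_k>s)\le e^{-2k}$ for all integers $k\ge k_0\ge1$. Then*
$$\log c_D(9s)\le2k_0+C\log(2/s).$$

PROOF. Let $V_k:=\{g<e^{-k}\}$. The hypothesis says that $P_s^{V_k}g\le e^{-2k}g$ on $V_k$. By Schur's test, $P_s^{V_k}$ has norm at most $e^{-2k}$ on $L^2$. Therefore $P_{2s}^{V_k}1\le Cs^{-d/4}e^{-2k}$.

Consider a path that survives in $D$ until time $3s$. The event $T_{k_0}\le s$ has probability at most $e^{k_0}g(x)$. If it fails, then $T_{k+1}\le s<T_k$ for some $k\ge k_0$, and there are two possibilities.

- The path satisfies $s<T_k<\tau_D$. This has probability at most $e^kg(x)\mathbf P_x^g(T_k>s)\le e^{-k}g(x)$.
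- The path stays in $V_k$ for time $2s$ after $T_{k+1}$. This has probability at most $e^{k+1}g(x)\,Cs^{-d/4}e^{-2k}$.

Summing over $k$ gives $P_{3s}1\le Cs^{-d/4}e^{k_0}g$. Also $g\le C\phi$, since $\phi$ is superharmonic and bounded below on $B$. Apply (2.2). □

PROPOSITION 4.7. *The process $W^D$ is IU, and $t_D(\log K_n)\le C\eta_n$ for large $n$.*

PROOF. The cells $\Omega_0\setminus B,\Omega_1,\dots,\Omega_{n-1}$ are covered, up to a null set, by cubes whose squared side lengths sum to at most $Cn$. Each of their centers is joined to $B$ by a Harnack chain of length at most
$$C+C\sum_{m<n}\big(K_m+N_m+w_m/\epsilon_m+\log(1/w_m)\big)\le CK_{n-1}.$$
By (4.4), there is a constant $C_*$ with the following property. For $k\ge C_*K_{n-1}$, the set $V_k$ meets each of these cubes $J$ only in $J^{(ck)}$.

Let $n$ be large and $C_*K_{n-1}\le k<C_*K_n$. Fix a starting point $x$. We bound $T_k\le\Lambda(V_k)$ under $\mathbf P_x^g$ in three parts.

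(i) *Cells of index less than $n$.* By Lemma 4.3 and (4.3), the time spent in their intersection with $V_k$ is at most $Cnke^{-ck}\le\eta_n$, except with probability $Ce^{-3k}$.

(ii) *The cell of index $n$, and the cell of index $m>n$ with $x\in U_{S_m}$, if there is one.* By Lemma 4.4, the time spent in such a cell $\Omega_m$ is at most $Cw_m^2(K_m+k)\le C\eta_n$, except with probability $Ce^{-3k}$.

(iii) *All other cells of index $m>n$.* Put $j_m:=3k+m-n$. Then $j_m\le CK_{m-1}\ll\Pi_m$. Apply Lemma 4.5 with $i$ a large multiple of $j_m$. The middle part $Z$ of $U_{S_m}$ is visited with probability at most $Ce^{-j_m}$. The rest of the cell is covered by the valve and two connected unions of at most $C(N_m+j_m)$ cubes. By Lemma 4.4, the time spent in $\Omega_m$ is therefore at most $Cw_m^2(N_m+j_m)$, except with probability $Ce^{-j_m}$. By (4.1),
$$\sum_{m>n}w_m^2(N_m+j_m)\le\eta_n+Cw_n^2k\le C\eta_n.$$

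The exceptional probabilities sum to at most $Ce^{-3k}\le e^{-2k}$. Since $\eta_n$ is nonincreasing, Lemma 4.6 applies with $s=C\eta_n$ and $k_0=\lceil C_*K_{n-1}\rceil$. It gives $\log c_D(C\eta_n)\le CK_{n-1}\le K_n$. □

PROPOSITION 4.8. *Suppose that $\sum\eta_n=\infty$ and that $\Theta_{S_n}^Y\ge\Theta_{F_n}^Y$ for all large $n$. Then the expected lifetime of $Y^D$ conditioned by $g^Y$ is unbounded as a function of the starting point, and $Y^D$ is not IU.*

PROOF. Fix a cell. By Lemma 4.2, from any point of the gate through $z$, the conditioned process is on the last gate of $S$ at time $\theta$ with probability at least $c$. We show that it is unlikely to get there quickly.

Let $\mathcal Q$ be the event that $Y^D_\theta$ lies on the last gate of $S$ and that the time spent in $U_S$ before $\theta$ is at most $\delta\eta$. On $\mathcal Q$, the process hits each of at least $K-2$ inner gates of $S$, and each time leaves the sleeve through an end. These passages occupy disjoint time intervals.

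Let $\sigma$ be the duration of one passage. The drift is bounded in $U_S$, so $\mathbf E\exp(-\sigma/(\delta w^2))\le\rho(\delta)$, where $\rho(\delta)\to0$ as $\delta\to0$. Hence
$$\mathbf P_z(\mathcal Q)\le e^K\rho(\delta)^{K-2}.$$
A Harnack chain along $S$ gives $g^Y(z')\le e^{CK}g^Y(z)$. Therefore, for a small fixed $\delta$, the function $v(x):=\mathbf E_x[g^Y(Y^D_\theta);\mathcal Q]$ satisfies $v(z)\le e^{-K}g^Y(z)$. It is harmonic in the sleeve about $z$, so (B) gives $v\le Ce^{-K}g^Y$ on the gate.

Thus the conditional expectation of $\theta$ is at least $c\eta$, uniformly on the gate. Starting in the inlet of $\Omega_n$, the conditioned process makes such a passage in every cell of smaller positive index, during disjoint time intervals. Since $\sum\eta_n=\infty$, the conditional expectation of $T_B$ is unbounded.

If $Y^D$ were IU, we would have $g^Y\ge Q_11_B\ge c\varphi$. Then, for $t\ge1$,
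$$\mathbf P_x^{g^Y}(T_B>t)\le Q_t1(x)/g^Y(x)\le Ce^{-\lambda t},$$
which is a contradiction. □

**5. Rigidity and sharpness.** It remains to compare the two routes for the perturbed process. In the next lemma $\mu=b\,dx$, where $b$ is $C^1$. Only the values of $b$ on a bounded set matter. Put $I_\gamma:=\int_\gamma b\cdot dl$, and let $B_v:=B(v,w/8)$ for a lattice vertex $v$.

LEMMA 5.1. *For cells contained in a fixed bounded set,*
$$\log\frac{\Theta_S^Y}{\Theta_F^Y}\ge-\Pi+I_S-I_F-C-Cw^{2-d}\nu([S])+cw^{2-d}\sum_v\nu(B_v).$$
*The sum is over the vertices of $F$ between its fourth gate and its last gate but one.*

PROOF. *Step 1: the drift.* For a vertex $v$ of $\gamma$, let $f_v(x)$ be $b(v)\cdot(x-v)$ plus the integral of $b$ along $\gamma$ up to $v$. For consecutive vertices, near the edge joining them, these affine functions differ by $O(w^2)$ and their gradients differ by $O(w)$. Interpolating along each edge gives a smooth function $f$ on $U_\gamma$ with
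$$|b-\nabla f|\le Cw,\qquad|\Delta f|\le C,\qquad f-f(a_\gamma)=I_\gamma+O(1)\ \text{ on the last gate}.$$

Start $W$ at $a_\gamma$. Let $\tau$ be its exit time from $U_\gamma$, and let $\mathcal G$ be the event that it exits through the last gate. By Girsanov's theorem and Itô's formula,
$$\frac{\Theta_\gamma^Y}{\Theta_\gamma}\asymp e^{I_\gamma}\,\mathbf E\big[e^{\xi-A_\tau}\mid\mathcal G\big],\qquad\xi:=\int_0^\tau(b-\nabla f)\cdot dW-\frac12\int_0^\tau(\Delta f+|b|^2)\,dt.$$
We have $\mathbf Ee^{c\tau/w^2}\le C$. Take $q=c'/w^2$ with $c'$ small. The exponential supermartingale and the Cauchy–Schwarz inequality give
$$\mathbf Ee^{\pm q\xi}\le\big(\mathbf Ee^{C(q^2w^2+q)\tau}\big)^{1/2}\le C.$$
Since $\Theta_\gamma\ge e^{-CK}$ and $Kw^2\le1$, it follows that
$$\mathbf E[e^{\pm2\xi}\mid\mathcal G]\le(C/\Theta_\gamma)^{2/q}\le C.$$
Jensen's inequality and the Cauchy–Schwarz inequality now yield
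$$c\exp\big(I_\gamma-\mathbf E[A_\tau\mid\mathcal G]\big)\le\frac{\Theta_\gamma^Y}{\Theta_\gamma}\le Ce^{I_\gamma}\,\mathbf E\big[e^{-A_\tau}\mid\mathcal G\big]^{1/2}.\tag{5.1}$$

*Step 2: the potential on $S$.* Write $a=a_S$ and $h=h_S$, and let $G$ be the Green function of $U_S$. Let $y^*$ be the center of an inner gate other than the second. On $\partial B(y^*,w/4)$ we have $G(\cdot,y^*)\le Cw^{2-d}$ and $h\ge ch(y^*)$. The maximum principle gives
$$G(a,y^*)h(y^*)\le Cw^{2-d}h(a).$$
By (B), (H) and the maximum principle between consecutive gates, this bound extends to all $y$ downstream of the third gate. Upstream of the third gate, $h(y)\le Ch(a)$ and $G(a,y)\le C|a-y|^{2-d}$. Hence
$$\mathbf E[A_\tau\mid\mathcal G]=\int G(a,y)\frac{h(y)}{h(a)}\,\nu(dy)\le C+Cw^{2-d}\nu([S]).\tag{5.2}$$

*Step 3: the potential on $F$.* Let $v$ be a vertex in the sum. Start the conditioned process on the gate preceding $v$. By (H) and (B), it visits $\overline{B_v}$ before the next gate with probability at least $c$. From then until it leaves $B(v,w/4)$, its law is comparable to that of Brownian motion.

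Let $\alpha$ be the increment of $A$ during that time. For Brownian motion,
$$\mathbf E\alpha\ge cw^{2-d}\nu(B_v),\qquad\mathbf E\alpha^2\le CM(w)\,\mathbf E\alpha.$$
So $\mathbf E(1-e^{-\alpha})\ge cw^{2-d}\nu(B_v)$ for small $w$. The strong Markov property at the first hitting times of successive gates gives
$$\mathbf E[e^{-A_\tau}\mid\mathcal G]\le\exp\Big(-cw^{2-d}\sum_v\nu(B_v)\Big).\tag{5.3}$$
Combine (5.1)–(5.3) with (4.2). □

We now describe the cells to be used. Fix a small $\rho>0$; all cells will lie in $(-2\rho,2\rho)^d$. A *coil* is a lattice cycle formed by a square spiral in a plane parallel to the $(x_1,x_2)$-plane, closed by a path of $O(1/w)$ edges running one step above that plane. All turns of the spiral have sides between $\rho/2$ and $\rho$.

If $\eta$ is small and $Kw=\sqrt{\eta K}$ is large, there is a coil with between $K+5$ and $2K$ edges. It has about $Kw$ turns, which occupy a band of width $O(Kw^2)=O(\eta)$.

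Let the bottom face of $\Omega_0$ have height $x_d=s_0$, and choose heights $0<s_n\le s_{n-1}/2$. A *standard cell* is made as follows. Place a coil near height $3s_{n-1}/4$. Take five consecutive edges of its outer turn, away from the closing path, as $F_n$. Take the rest of the coil as $S_n$. The inlet rises vertically from height $s_n+O(w_n)$, and the outlet runs up and across to the previous inlet. This is possible when $w_n/s_n$ is small, and then $N_n\le C/w_n$.

We may translate the coil by any lattice vector of length at most $s_{n-1}/100$. There are about $(s_{n-1}/w_n)^d$ such translates, and each point lies in the pipes of at most $CK_n$ of them. So we can choose one for which
$$w_n^{2-d}\nu([S_n])\le Cs_{n-1}^{-d}K_nw_n^2\le Cs_{n-1}^{-d}.\tag{5.4}$$

Suppose that $b$ is not a gradient. After translating and relabeling the coordinates, we may assume that $\partial_1b_2-\partial_2b_1\ge c$ on $(-2\rho,2\rho)^d$. The difference $I_S-I_F$ is the circulation of $b$ around the coil. By Green's formula, each turn contributes at least $c-O(w)$ when suitably oriented. Orienting the arcs accordingly, we get for large $n$
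$$I_{S_n}-I_{F_n}\ge c\sqrt{\eta_nK_n}.\tag{5.5}$$

THEOREM 5.2. *Let $b$ be a $C^1$ vector field on $\mathbf R^d$, let $\nu\in\mathbf K_{d,2}$ be nonnegative, and let $Y$ have generator $\frac12\Delta+b\cdot\nabla-\nu$. The following are equivalent:*

(1) *$Y^D$ is IU for every bounded domain $D$ for which $W^D$ is IU;*

(2) *$b$ is a gradient and $\nu$ has a locally bounded density.*

*If* (2) *fails, there is a bounded domain $D$ such that $W^D$ is IU and $Y^D$ has unbounded expected conditional lifetimes.*

PROOF. If (2) holds, Girsanov's theorem and Itô's formula show that $p^Y(t,\cdot,\cdot)\asymp p(t,\cdot,\cdot)$ for each $t$. If $W^D$ is IU, this gives $\varphi\asymp\phi\asymp\psi$, and (1) follows.

Suppose that (2) fails. Take $\eta_n=\eta_*/n$ with $\eta_*$ small, and $\Pi_n=nK_{n-1}$. We choose the cells inductively. By Propositions 4.7 and 4.8, it suffices to arrange (4.1) and $\Theta_{S_n}^Y\ge\Theta_{F_n}^Y$ for large $n$.

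*Case 1: $b$ is not a gradient.* Use standard cells with $s_n=s_{n-1}/2$. Choose $K_n$ so large that the cell can be built, that $K_n\ge10^6K_{n-1}$, and that
$$\sqrt{\eta_nK_n}\ge n\big(\Pi_n+s_{n-1}^{-d}\big).$$
Then (4.1) holds, because $\sum_{m\ge n}N_mw_m^2\le Cw_n\ll\eta_n$. Lemma 5.1, (5.4) and (5.5) give the required inequality.

*Case 2: $b$ is a gradient.* Then $I_S=I_F$. There is a point, say the origin, in no neighborhood of which $\nu$ has a bounded density. Since $\nu$ has no atoms, the same is true of its restriction to one of the $2d$ open coordinate half-spaces, say $\{x_d>0\}$.

Given the first $n-1$ cells, put $R_n:=n^4(\Pi_n+s_{n-1}^{-d})$. Choose a small closed cube
$$J\subset B(0,\rho)\cap\{0<x_d<s_{n-1}/4\}\qquad\text{with}\qquad\nu(J)\ge R_n|J|.$$
Let $s_n$ be a quarter of the distance from $J$ to $\{x_d=0\}$. Now take $K_n$ very large, so that $w=w_n$ is very small.

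By averaging over translations, there is a lattice of mesh $10w$ such that $\sum_v\nu(B_v)\ge c\nu(J)$. Here the sum is over a box of about $|J|w^{-d}$ vertices covering $J$. Run a simple path through all these vertices, one horizontal layer after another. Cut it into pieces having between $n^{-3}w^{-2}$ and $2n^{-3}w^{-2}$ vertices, which is possible because $d\ge3$. One of the pieces satisfies
$$w^{2-d}\sum_v\nu(B_v)\ge cR_nn^{-3}=cn\big(\Pi_n+s_{n-1}^{-d}\big).\tag{5.6}$$

In the same lattice, choose $S_n$ as for a standard cell, so that (5.4) holds. Let $F_n$ consist of the selected piece and two connecting paths of $O(1/w)$ edges to the ends of $S_n$. The ends of the piece lie in its top and bottom layers, so these paths can be chosen to avoid it. Add an inlet and an outlet of $O(1/w)$ edges as before.

Now $N_nw_n^2\le2n^{-3}+Cw_n$. So (4.1) holds if the $K_n$ grow fast enough. Lemma 5.1, (5.4) and (5.6) complete the proof. □

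Finally, we show that the rates in Theorem 3.3 are exact. The lower bound on $\bar t$ below has no effect on the integral tests, since $(1+\kappa)^{-2}$ is integrable.

THEOREM 5.3. *Let $\bar t$ be a nonincreasing function on $[0,\infty)$ with $\bar t(\kappa)\ge(1+\kappa)^{-2}$. In each of the following cases there is a bounded domain $D$ such that $W^D$ is IU and $t_D(\kappa)\le\bar t(\kappa)$ for all large $\kappa$, while the diffusion with generator $\frac12\Delta+b\cdot\nabla$ is not IU in $D$:*

(1) *$\int^\infty\bar t(\kappa)\,d\kappa=\infty$, and $b$ is a suitable vector field in $\mathbf K_{d,1}$;*

(2) *$\ell$ is admissible, $\int^\infty\bar t(\kappa)\,d\kappa/\ell(\kappa)=\infty$, and $b$ is a suitable vector field with $M\le C\omega_\ell$;*

(3) *$\int^\infty\bar t(\kappa)\,d\kappa/\kappa=\infty$, and $b$ is any prescribed $C^1$ vector field which is not a gradient.*

PROOF. Case (1) follows from case (2) with $\ell(\kappa)=1+(4\bar t(0))^{-1}\int_0^\kappa\bar t$. In case (3), put $\ell(\kappa)=1+\kappa/4$.

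Take $\kappa_0$ large and $\eta_*$ small, and define
$$\kappa_{n+1}:=\kappa_n+6\ell(\kappa_n),\qquad K_n:=e^{\kappa_n},\qquad\Pi_n:=\ell(\kappa_{n-1})K_{n-1},\qquad\eta_n:=\frac{\eta_*\,\bar t(\kappa_{n+1})}{\sum_{i=1}^n\bar t(\kappa_{i+1})}.$$
The integral of $\bar t/\ell$ over $[\kappa_n,\kappa_{n+1}]$ is at most $6\bar t(\kappa_n)$. So $\sum\bar t(\kappa_n)=\infty$, and the Abel–Dini theorem gives $\sum\eta_n=\infty$. Moreover,
$$c\kappa_n^{-3}\le\eta_n\ll\bar t(\kappa_{n+1}).$$
Use standard cells with $s_n=s_{n-1}/2$. Then (4.1) holds. By Proposition 4.7, for large $n$ and $\kappa\in[\kappa_n,\kappa_{n+1}]$,
$$t_D(\kappa)\le C\eta_n\le\bar t(\kappa_{n+1})\le\bar t(\kappa).$$
It remains to verify the hypothesis $\Theta_{S_n}^Y\ge\Theta_{F_n}^Y$ of Proposition 4.8.

In case (3), $K_{n-1}\le K_n^{2/5}$. Hence $\Pi_n\ll\sqrt{\eta_nK_n}$, and Lemma 5.1 and (5.5) apply.

In case (2), we place the drift in the valves of large index. Let $y\in[0,w_n]$ be the downstream coordinate in the $n$th valve. Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\chi'|\le C/\epsilon_n$, equal to $1$ on $[\epsilon_n,w_n-\epsilon_n]$ and to $0$ near both ends. Put $\omega_n:=\omega_\ell(\epsilon_n)$. In the valve let $b=\nabla f$, where
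$$f'(y)=-\omega_n\epsilon_n^{-1}\chi(y).$$
Let $b=0$ outside these valves.

Then $\Theta_S^Y=\Theta_S$. Extend $f$ by constants to the rest of $U_F$. By Girsanov's theorem and Itô's formula,
$$\Theta_F^Y\le\Theta_F\,e^{-\omega_n(w_n/\epsilon_n-2)}\,\mathbf E\Big[\exp\Big(\frac12\int_0^\tau|f''|\,dt\Big)\ \Big|\ \mathcal G\Big].$$
The function $f''$ is supported in two cubes of side $\epsilon_n$ and is bounded by $C\omega_n\epsilon_n^{-2}$. Since $\omega_n\to0$, Lemma 4.3 and Khasminskii's lemma bound the last expectation by $2$. Thus
$$\Theta_F^Y\le2e^{-c\omega_nK_n}\Theta_F.$$
For large $n$ we have $\epsilon_n\asymp w_n/K_n$, and so $\epsilon_n\ge K_n^{-2}$. Also
$$\ell(2\kappa_n)\le\ell(2\kappa_{n-1})+3\ell(\kappa_{n-1})\le5\ell(\kappa_{n-1}).$$
Therefore $\omega_nK_n\ge e^{\ell(\kappa_{n-1})}K_{n-1}\gg\Pi_n$. By (4.2), $\Theta_S^Y\ge\Theta_F^Y$ for large $n$.

It remains to check the Kato modulus. Both $\omega_\ell(r)$ and $r/\omega_\ell(r)$ are nondecreasing. Since $d\ge3$, a single valve contributes at most
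$$C\omega_n\min(1,r/\epsilon_n)\le C\omega_\ell(r)$$
to $M(r)$. For any $x$, with at most one exception, the $n$th valve is at distance at least $c2^{-n}$ from $x$. If such a valve meets $B(x,r)$, then $r\ge\epsilon_n$, and its contribution is at most $C\omega_\ell(r)(2^nw_n)^{d-1}$. These bounds are summable in $n$. Hence $M\le C\omega_\ell$. □

## REFERENCES

[1] Aikawa, H. (2015). Intrinsic ultracontractivity via capacitary width. *Rev. Mat. Iberoam.* **31** 1041–1106.

[2] Bañuelos, R. (1991). Intrinsic ultracontractivity and eigenfunction estimates for Schrödinger operators. *J. Funct. Anal.* **100** 181–206.

[3] Bass, R. F. and Burdzy, K. (1992). Lifetimes of conditioned diffusions. *Probab. Theory Related Fields* **91** 405–443.

[4] Bass, R. F. and Chen, Z.-Q. (2003). Brownian motion with singular drift. *Ann. Probab.* **31** 791–817.

[5] Chung, K. L. (1984). The lifetime of conditional Brownian motion in the plane. *Ann. Inst. H. Poincaré Probab. Statist.* **20** 349–351.

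[6] Cranston, M. and McConnell, T. R. (1983). The lifetime of conditioned Brownian motion. *Z. Wahrsch. Verw. Gebiete* **65** 1–11.

[7] Davies, E. B. (1989). *Heat Kernels and Spectral Theory*. Cambridge Univ. Press.

[8] Davies, E. B. and Simon, B. (1984). Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians. *J. Funct. Anal.* **59** 335–395.

[9] Davis, B. (1991). Intrinsic ultracontractivity and the Dirichlet Laplacian. *J. Funct. Anal.* **100** 162–180.

[10] Gross, L. Invariance of intrinsic hypercontractivity under perturbation of Schrödinger operators. arXiv:2412.20282.

[11] Kim, P. and Song, R. (2006). Two-sided estimates on the density of Brownian motion with singular drift. *Illinois J. Math.* **50** 635–688.

[12] Kim, P. and Song, R. (2007). Boundary Harnack principle for Brownian motions with measure-valued drifts in bounded Lipschitz domains. *Math. Ann.* **339** 135–174.

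[13] Kim, P. and Song, R. (2007). Estimates on Green functions and Schrödinger-type equations for non-symmetric diffusions with measure-valued drifts. *J. Math. Anal. Appl.* **332** 57–80.

[14] Kim, P. and Song, R. (2008). Intrinsic ultracontractivity of non-symmetric diffusion semigroups in bounded domains. *Tohoku Math. J.* **60** 527–547.

[15] Kim, P. and Song, R. (2008). Intrinsic ultracontractivity of nonsymmetric diffusions with measure-valued drifts and potentials. *Ann. Probab.* **36** 1904–1945.

[16] Lebeau, G. and Robbiano, L. (1995). Contrôle exact de l'équation de la chaleur. *Comm. Partial Differential Equations* **20** 335–356.

[17] Lierl, J. and Saloff-Coste, L. (2014). The Dirichlet heat kernel in inner uniform domains: Local results, compact domains and non-symmetric forms. *J. Funct. Anal.* **266** 4189–4235.

[18] Oshima, Y. (2013). *Semi-Dirichlet Forms and Markov Processes*. De Gruyter, Berlin.

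[19] Stollmann, P. and Voigt, J. (1996). Perturbation of Dirichlet forms by measures. *Potential Anal.* **5** 109–138.
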